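\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}[1]{\{#1\}}
\newcommand{\gsl}{\mathfrak{sl}_{2|1}}
\newcommand{\Uqsl}{\mathrm{U}_q(\gsl)}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\eps}{\varepsilon}
\tikzset{vx/.style={circle,draw,fill=white,inner sep=0.5pt,font=\tiny}}

\begin{document}
\title{A short proof of the basis theorem for $\mathfrak{sl}_{2|1}$-webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Keywords and phrases}: skein theory, webs, $\gsl$,
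Links--Gould polynomial, compatible associative products, Narayana numbers.}

\begin{abstract}
We give a short proof of the theorem of Garoufalidis--Yu that the $\gsl$-skein
module of the 3-ball is free, that its rank is a Narayana number, and that it
computes the invariant tensors of $\Uqsl$. We reduce to webs made of splits and
merges, and then to Dotsenko's monomials in two compatible associative products.
The highest term of such a monomial is its own Polish notation.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

The four-dimensional typical representations $V(0,a)$ of $\Uqsl$ are the source
of the Links--Gould polynomial~\cite{LG}. Geer--Patureau-Mirand~\cite{GP}
extended this invariant to colored trivalent graphs and found skein relations
that evaluate the closed ones. Marin--Wagner~\cite{MW} conjectured the dimension
of the centralizer algebra of $V(0,a)^{\otimes n}$, later established by
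Anghel~\cite{An}, and asked for a description of this algebra by pictures.
Garoufalidis--Yu~\cite{GY} answered the question with a theory of webs in the
style of Kuperberg~\cite{Ku}. Their main theorem computes the skein module of the
ball for arbitrary typical boundary colors.

This note gives a simpler proof of that theorem, in the same generality and over
the same ring. It rests on two observations. First, cups and caps can be traded
for splits and merges, and a web made of splits and merges has an obvious
perturbation under which no color condition can fail. Second, the $I=H$ relations
are the axioms of two compatible associative products, and the known monomial
basis for these axioms has highest terms that can be read off from three matrix
entries.

\subsection{$\gsl$-webs}

We recall the definitions of~\cite{GY}. Let $\Lambda$ be a lattice with basis
$1,\lambda_1,\dotsc,\lambda_r$, where $r\ge0$. Its elements are called colors. A
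color is \emph{typical} if it is not $0$ or $-1$, and we put $a^\ast=-1-a$.

A \emph{web} is a framed trivalent graph in the ball $B^3$, ending at marked
boundary points. Each edge has an orientation and a typical color, and reversing
the orientation replaces $a$ by $a^\ast$. Each vertex has a sign. The three
outgoing colors add up to $-2$ at a $+$ vertex and to $-1$ at a $-$ vertex. The
color of a boundary point is that of its edge, oriented into the ball.

We draw webs in a box and read them from bottom to top, recording at each height
the colors for the downward orientation. A web is then a morphism between two
lists of colors. The basic ones are the \emph{splits} and \emph{merges}
\begin{equation}\label{eq.SM}
\begin{aligned}
S_+&:(a+b)\to(a,b),\qquad & M_-&:(a,b)\to(a+b),\\
S_-&:(a+b+1)\to(a,b),\qquad & M_+&:(a,b)\to(a+b+1),
\end{aligned}
\end{equation}
where the subscript is the sign of the vertex. We also need the \emph{rung}
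\[
H_e=(1\otimes M_-)(S_+\otimes1):(a,b)\to(a-e,e,b)\to(a-e,b+e).
\]
In pictures,
\[
S_\pm=
\begin{tikzpicture}[baseline=-2pt,thick]
\draw (0,-0.7)--(0,0)--(-0.5,0.7) node[above]{$a$} (0,0)--(0.5,0.7) node[above]{$b$};
\node[vx] at (0,0) {$\pm$};
\end{tikzpicture}
\qquad\quad
M_\pm=
\begin{tikzpicture}[baseline=-2pt,thick]
\draw (0,0.7)--(0,0)--(-0.5,-0.7) node[below]{$a\vphantom{b}$} (0,0)--(0.5,-0.7) node[below]{$b$};
\node[vx] at (0,0) {$\pm$};
\end{tikzpicture}
\qquad\quad
H_e=
\begin{tikzpicture}[baseline=-2pt,thick]
\draw (0,-0.7) node[below]{$a\vphantom{b}$}--(0,0.7) node[above]{$a-e$};
\draw (1.5,-0.7) node[below]{$b$}--(1.5,0.7) node[above]{$b+e$};
\draw (0,-0.25)--node[above]{$e$}(1.5,0.25);
\node[vx] at (0,-0.25) {$+$};
\node[vx] at (1.5,0.25) {$-$};
\end{tikzpicture}.
\]

\subsection{$\gsl$-skeins}

Write $\CC{b}=q^b-q^{-b}$, let
\[
R=\BZ[q^{\pm1},q^{\pm\lambda_i},q^{\pm2\lambda_i\lambda_j}]
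\big[\CC{b}^{-1}: 0\ne b\in\Lambda\big],
\]
and let $k$ be the fraction field of $R$. The skein module $\Sk$ is spanned over
$R$ by isotopy classes of webs with given boundary, subject to the local
relations below. A relation may be used in any rotated position, provided all of
its edges are typical.
\begin{enumerate}
\item Split link: a strand next to a trivial circle is $0$.
\item Bubble: if the two inner edges have colors $a,b$, then
\begin{equation}\label{eq.bubble}
M_-S_+=-\frac{\CC{a+b}}{\CC{a}\CC{b}}\id,\qquad M_+S_+=0,\qquad M_-S_-=0.
\end{equation}
Note that the coefficient is a unit of $R$.
\item $I=H$:
\begin{gather}
\label{eq.same}
(S_+\otimes1)S_+=(1\otimes S_+)S_+,\qquad (S_-\otimes1)S_-=(1\otimes S_-)S_-,\\
\label{eq.mixed}
(S_+\otimes1)S_-+(S_-\otimes1)S_+=(1\otimes S_+)S_-+(1\otimes S_-)S_+.
\end{gather}
We refer to an application of~\eqref{eq.same} as a \emph{flip} of the inner edge.
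\item Crossing: if $X:(a,b)\to(b,a)$ is the crossing with the $a$-strand on top,
then
\begin{equation}\label{eq.cross}
X=q^{-2ab-a-b}\big(\CC{a-b}H_{a-b}-q^b\CC{a}S_+M_-+q^{-a-1}\CC{b+1}S_-M_+\big).
\end{equation}
\item Perturbation: let $R_\eps$ be the ring attached to the lattice
$\Lambda_\eps=\Lambda\oplus\BZ\eps$, and let $\Sk_\eps$ be defined over $R_\eps$
by relations (1)--(4) alone. Suppose an identity holds in $\Sk_\eps$, and that at
$\eps=0$ its webs stay typical and its coefficients take values in $R$. Then its
specialization at $\eps=0$ holds in $\Sk$.
\end{enumerate}
We will only apply (5) to coefficients in the subring
\[
R'=R[q^{\pm\eps}]\big[\CC{b}^{-1}: b\in\Lambda_\eps\setminus\BZ\eps\big]\subset R_\eps,
\]
on which $\eps=0$ is a ring homomorphism $R'\to R$.

Let $n\ge1$, and let $V_{n+1}\subset\partial B^3$ consist of $n+1$ points with
typical colors $a_0,\dotsc,a_n$. Put
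\[
\ell=-1-\sum_{i=0}^na_i,\qquad
m=\begin{cases}
\frac1n\binom{n}{\ell}\binom{n}{\ell+1}&\text{if }\ell\in\{0,\dotsc,n-1\},\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[{\cite[Thm.~1.1]{GY}}]\label{thm.1}
For all typical $a_0,\dotsc,a_n$, the following hold.
\begin{enumerate}
\item $\Sk(B^3,V_{n+1})$ is free of rank $m$ over $R$.
\item $\Inv_{\Uqsl}\big(\bigotimes_{i=0}^nV(0,a_i)\big)$ has dimension $m$ over $k$.
\item The Reshetikhin--Turaev map
\[
F:\Sk(B^3,V_{n+1})\otimes_Rk\to\Inv_{\Uqsl}\Big(\bigotimes_{i=0}^nV(0,a_i)\Big)
\]
is an isomorphism, and both sides have explicit bases.
\end{enumerate}
\end{theorem}

\subsection{Trees and words}\label{sub.trees}

We now describe the bases. Place the point $a_0$ at the bottom of the box and the
others at the top. Our webs then go from the single color
\[
c=a_0^\ast=a_1+\dotsb+a_n+\ell
\]
to $(a_1,\dotsc,a_n)$. A \emph{tree} is a composite of splits that starts from one
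strand. Its top ends are its leaves. By~\eqref{eq.SM},
\begin{equation}\label{eq.treecolor}
\text{color of an edge}=\sum(\text{leaf colors above it})
+\#(\text{$-$ vertices above it}).
\end{equation}
Hence a tree from $c$ to $(a_1,\dotsc,a_n)$ has exactly $\ell$ vertices of sign
$-$, and we may leave colors out of the notation. Let $x$ be the tree with no
vertex, and put
\[
A\cdot B=(A\otimes B)S_+,\qquad A\ast B=(A\otimes B)S_-.
\]
We define \emph{normal} trees $T$, and their words $w(T)$ in the letters
$1,2,3,4$, by the following recursion, in which $A$ and $B$ are normal:
\begin{equation}\label{eq.normal}
\begin{array}{c|cccc}
T&\quad x\quad&\quad x\cdot A\quad&\quad x\ast A\quad&\quad(x\ast A)\cdot B\\ \hline
w(T)&1&2\,w(A)&3\,w(A)&4\,w(A)\,w(B)
\end{array}
\end{equation}
When $a_1,\dotsc,a_n$ are positive integers, the basis of the skein module consists
of the normal trees with $n$ leaves and $\ell$ vertices of sign $-$. For other
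colors, one attaches the same $n$ rungs to each of these trees; see
Section~\ref{sub.proof}. The images under $F$ form the basis of invariant tensors.

\begin{example}
For $n=3$ and $\ell=1$ the normal trees are $x\cdot(x\ast x)$, $x\ast(x\cdot x)$ and
$(x\ast x)\cdot x$. Their words are $231$, $321$ and $411$.
\end{example}

\subsection{Relation to earlier work}

We keep the broad plan of~\cite{GY}: reduce to trees after a perturbation, separate
the trees by highest terms as in Khovanov--Kuperberg~\cite{KK}, and change the
boundary colors with rungs. The moves that shorten a path in
Lemma~\ref{lem.merge} are those of~\cite[Prop.~4.6]{GP} and~\cite[Sec.~3.5]{GY}.
Lemma~\ref{lem.rung} is the square breaking relation of~\cite[Sec.~3.2]{GY}, with a
proof that needs no expansion of a Reidemeister move. Webs built from merges and
splits are standard in type~$A$~\cite{CKM}; see~\cite{En} for a recent basis theorem
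for $\mathfrak{gl}_{1|1}$ in that setting. The normal trees and
Lemma~\ref{lem.normal} are due to Dotsenko~\cite[Sec.~4]{Do}, who also found the
Narayana numbers as dimensions for two compatible associative products. To our
knowledge, his work has not been connected with $\gsl$-webs before.

Three parts of the proof in~\cite{GY} are no longer needed.
\begin{itemize}
\item Lemma~\ref{lem.mono} and a count of paths replace the separate treatment of
special crossings, of 1-particle reducible webs and of disconnected webs, as well as
the homological choice of a perturbation.
\item The recursion~\eqref{eq.normal} replaces grid paths, sign lists and trees with
several roots.
\item The bound of Proposition~\ref{prop.bound} replaces the decomposition of tensor
products. The modules $V(j,a)$ with $j>0$, their highest weight vectors and the
second ordering of the roots do not appear.
\end{itemize}
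We use no lemma of~\cite{GY}. Our inputs are the definition of $F$, recalled in
Section~\ref{sub.tensors}, the representation theory of
$\mathrm{U}_q(\mathfrak{sl}_2)$, and the cycle lemma.

\medskip\noindent
{\bf AI use disclosure.} This note was written by an AI system.

\section{$\Uqsl$ and its invariant tensors}

\subsection{The modules $V(0,a)$}

We follow the conventions of~\cite[Sec.~2]{GY} and abbreviate $V(0,a)$ to $V(a)$.
The superalgebra $\Uqsl$ has generators $K_i^{\pm1},E_i,F_i$ for $i=1,2$, of which
$E_2$ and $F_2$ are odd, and
\[
\Delta(E_i)=E_i\otimes1+K_i^{-1}\otimes E_i.
\]
The elements $K_1^{\pm1},E_1,F_1$ generate a copy of $\mathrm{U}_q(\mathfrak{sl}_2)$.
A vector has weight $(\mu_1,\mu_2)$ if $K_i$ acts on it by $q^{\mu_i}$, and $E_1$
shifts weights by $(2,-1)$.

For typical $a$, the module $V(a)$ is simple and its dual is $V(a^\ast)$. It has a
basis $v_1,v_2,v_3,v_4$ with respective weights
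\begin{equation}\label{eq.weights}
(1,a),\qquad(0,a),\qquad(0,a+1),\qquad(-1,a+1),
\end{equation}
in which $v_1,v_4$ are odd and $v_2,v_3$ are even. With $[a]=\CC{a}/\CC{1}$,
\begin{equation}\label{eq.E}
E_2v_1=[a]v_2,\qquad E_1v_4=-qv_1,\qquad E_2v_3=[a+1]v_4,
\end{equation}
and all other $E_iv_j$ vanish. These are the matrices of~\cite[Lemma~3.1]{GP} in a
rescaled and reordered basis.

A word $w=w_1\dotsm w_p$ gives a vector $v_w=v_{w_1}\otimes\dotsm\otimes v_{w_p}$ of
$V(a_1)\otimes\dotsm\otimes V(a_p)$. We encode $w$ by the two sets
\begin{equation}\label{eq.IJ}
I=\{i:w_i\in\{1,3\}\},\qquad J=\{i:w_i\in\{3,4\}\}.
\end{equation}
This is a bijection from words to pairs of subsets of $\{1,\dotsc,p\}$.
By~\eqref{eq.weights}, the weight of $v_w$ is $(|I|-|J|,\ a_1+\dotsb+a_p+|J|)$.

\subsection{Basic tensors}\label{sub.tensors}

The functor $F$ sends a list of colors to the corresponding tensor product, crossings
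to braidings, and cups and caps to duality maps. It sends the split $S_\pm$ with top
colors $a,b$ to an even intertwiner $\gamma_\pm$. A merge is a split with one leg bent
by a cap. By the construction of~\cite[Sec.~4]{GP}, $F$ is invariant under isotopy and
respects the skein relations, both for $\Lambda$ and for $\Lambda_\eps$. (The vanishing
bubbles follow from Schur's lemma, and the perturbation relation from continuity in the
colors.) The statement of Theorem~\ref{thm.1} presupposes this, and we do not reprove it.

The defining matrices are listed in~\cite[Sec.~2.3]{GY}. We need two things from that
list. The first is
\begin{equation}\label{eq.gamma}
\begin{aligned}
\gamma_+(v_1)&=v_2\otimes v_1+q^bv_1\otimes v_2,\\
\gamma_-(v_1)&=-q^{-a-2}\CC{a+1}^{-1}v_3\otimes v_1-q^{-1}\CC{b+1}^{-1}v_1\otimes v_3,\\
\gamma_-(v_2)&=-q^{-a-2}\CC{a+b+1}^{-1}v_4\otimes v_1
+(\text{multiples of }v_{32},v_{23},v_{14}).
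\end{aligned}
\end{equation}
The second is that all entries of $\gamma_\pm$, cups and caps are integral Laurent
polynomials in $q,q^a,q^b$, apart from denominators $\CC{a+1}$, $\CC{b+1}$ and
$\CC{a+b+1}$ in $\gamma_-$. Consequently,
\begin{equation}\label{eq.entries}
\text{if a planar web $\beta$ stays typical at $\eps=0$, then $F(\beta)$ has entries in $R'$.}
\end{equation}

\subsection{An upper bound}

The next proof uses the standard fact that a highest weight vector of $W\otimes V$,
with $V$ simple, is determined by its component along the highest weight vector of $V$.

\begin{proposition}\label{prop.bound}
$\dim_k\Inv_{\Uqsl}\big(\bigotimes_{i=0}^nV(a_i)\big)\le m$.
\end{proposition}

\begin{proof}
Let $W=V(a_1)\otimes\dotsm\otimes V(a_{n-1})$. By duality, the space in question is
$\Hom_{\Uqsl}(V(c),W\otimes V(a_n))$. An element $f$ of it is determined by
$f(v_2)=\sum_ju_j\otimes v_j$, and this vector is killed by $E_1$ and $E_2$.
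Comparing coefficients with the help of~\eqref{eq.E} gives $E_1u_2=0$ and
\[
E_2u_2=\pm[a_n]K_2^{-1}u_1,\qquad
E_1u_1=qK_1^{-1}u_4,\qquad
E_2u_4=\pm[a_n+1]K_2^{-1}u_3.
\]
As $a_n$ is typical, $u_2$ determines $u_1$, $u_4$ and $u_3$ in turn. So $f\mapsto u_2$
embeds our space in the kernel of
\[
E_1:W_\mu\to W_{\mu+(2,-1)},\qquad \mu=(0,\ a_1+\dotsb+a_{n-1}+\ell).
\]
If $\ell\notin\{0,\dotsc,n-1\}$, then $W_\mu=0$. Otherwise, note that the map is onto,
because $E_1$ maps weight $0$ onto weight $2$ in every finite dimensional
$\mathrm{U}_q(\mathfrak{sl}_2)$-module. By~\eqref{eq.IJ}, the kernel has dimension
\[
\binom{n-1}{\ell}^2-\binom{n-1}{\ell-1}\binom{n-1}{\ell+1}
=\binom{n}{\ell}\binom{n}{\ell+1}\frac{(n-\ell)(\ell+1)-\ell(n-\ell-1)}{n^2}=m.\qedhere
\]
\end{proof}

\section{Skein theory}

\subsection{Useful relations}

\begin{lemma}\label{lem.tri}
In $\Sk$ and in $\Sk_\eps$, a triangular face with signs $\nu,\nu,-\nu$ equals a unit
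times a single vertex of sign $\nu$.
\end{lemma}

\begin{proof}
Flip the edge between the two vertices of sign $\nu$. The result is a vertex of sign
$\nu$, joined by the new edge to a bubble with opposite signs. The colors on the two
sides of such a bubble agree, so the new edge is typical and the flip is allowed. Now
remove the bubble by~\eqref{eq.bubble}.
\end{proof}

Put $h_e=-\CC{e}H_e$.

\begin{lemma}\label{lem.rung}
If $a,b,a-e,b+e,e,-e$ are typical, then $h_e:(a,b)\to(a-e,b+e)$ is invertible in $\Sk$,
with inverse $h_{-e}$.
\end{lemma}

\begin{proof}
In a composite $H_fH_e$ the two left vertices have sign $+$ and the two right vertices
have sign $-$. If $e+f$ is typical, we may flip both vertical inner edges. This gives
$H_{e+f}$ with a bubble colored $e,f$ on its rung. By~\eqref{eq.bubble},
\begin{equation}\label{eq.group}
h_fh_e=h_{e+f}\qquad\text{whenever $e+f$ is typical.}
\end{equation}

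The hypotheses are symmetric, so it suffices to show $h_{-e}h_e=\id$. By the
perturbation relation we may do this in $\Sk_\eps$, with $a+\eps$ in place of $a$. Let
$d=a+\eps-b$. The crossing relation applies to $X:(a+\eps,b)\to(b,a+\eps)$, since all
of its inner edges involve $\eps$. By Lemma~\ref{lem.tri}, each of the two merges
$M_\pm$ in~\eqref{eq.cross} is a unit times $M_\pm h_d$. Hence $X=Zh_d$ for some $Z$.
As $X$ is invertible, $h_d$ has a left inverse. Since $d-e$ and $d$ are typical,
\eqref{eq.group} gives
\[
h_dh_{-e}h_e=h_{d-e}h_e=h_d,
\]
and we cancel $h_d$.
\end{proof}

\subsection{Monotone webs}

Call a web \emph{monotone} if it is a composite of splits and merges, each tensored
with identity strands.

\begin{lemma}\label{lem.mono}
The skein module of webs from $c$ to $(a_1,\dotsc,a_n)$ is spanned over $R$ by
monotone webs.
\end{lemma}

\begin{proof}
Take a diagram with the blackboard framing, and let $N$ be a large integer.

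\emph{Crossings.} Consider a crossing of strands colored $a$ and $b$. At the cost of a
unit, insert a bubble colored $N,a-N$ in the first strand, and slide the second strand
to the middle of this bubble. We now have two crossings in place of one. Each has the
form $X$ after a rotation, and each inner edge in its resolution~\eqref{eq.cross} has
color $\pm N$ plus a constant. These colors are typical, so both crossings can be
resolved. We may thus assume that the web is planar.

\emph{Cups and caps.} Push a finger of the bottom edge to the left wall of the box,
and then up along the wall to near the top. After this isotopy every horizontal line
meets the web. Cut the diagram into layers, each containing one split, merge, cup or
cap. Every cup or cap then has a neighboring vertical strand in its layer.

Suppose a cup has a neighbor on its left. Just above the cup, insert $\id=h_{-N}h_N$ on
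the neighbor and the left leg of the cup, using Lemma~\ref{lem.rung}. The piece
$(H_N\otimes1)(1\otimes\cup)$ is a planar acyclic graph with two vertices, one bottom
end and three top ends. It is therefore isotopic to a composite of two splits. The
remaining piece $H_{-N}$ is monotone by definition, so the cup has disappeared. A
neighbor on the right is used in the same way. For a cap we insert $h_{-N}h_N$ just
below it, and the cap combines with $H_{-N}$ into two merges.
\end{proof}

\subsection{Reduction to normal trees}

In this subsection we work in $\Sk_\eps$. Call a color \emph{positive} if its
coefficient of $\eps$ is positive. By~\eqref{eq.treecolor}, if the leaves of a tree are
positive, then all its edges are positive, hence typical, whatever its shape and signs.
So the $I=H$ relations apply to such trees without restriction.

\begin{lemma}\label{lem.merge}
A monotone web that starts from one strand and has only positive colors is an
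$R_\eps$-linear combination of trees.
\end{lemma}

\begin{proof}
A tree followed by a split is a tree. By induction on the number of vertices, it
suffices to treat a tree $T$ followed by a merge of two adjacent leaves. Let $P$ be the
path in $T$ between these leaves, and let $p$ be the number of trivalent vertices on
$P$. All other edges leave $P$ on the same side. Hence an $I=H$ move at an inner edge of
$P$ lowers $p$ by one.

If two consecutive vertices of $P$ have the same sign, a flip lowers $p$. If $p\ge3$ and
the signs alternate, apply~\eqref{eq.mixed} to the first two vertices. This expresses
$T$ through two trees with smaller $p$ and the tree obtained from $T$ by exchanging
those two signs. In the latter, the second and third signs agree, so a flip lowers $p$.

We are left with $p=1$, or $p=2$ with opposite signs. The merge closes $P$ into a bubble
in the first case, and into a triangle with signs not all equal in the second.
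By~\eqref{eq.bubble} or Lemma~\ref{lem.tri}, the result is a multiple of a tree.
\end{proof}

In the notation of Section~\ref{sub.trees}, the $I=H$ relations say that $\cdot$ and
$\ast$ are associative and that
\[
(A\cdot B)\ast C+(A\ast B)\cdot C=A\cdot(B\ast C)+A\ast(B\cdot C).
\]
These are the axioms of two compatible associative products. We include the proof of
Dotsenko's spanning lemma~\cite[Sec.~4]{Do} for completeness.

\begin{lemma}\label{lem.normal}
A tree with positive leaves is a $\BZ$-linear combination of normal trees.
\end{lemma}

\begin{proof}
We use induction on the number of leaves. For a tree $A\cdot B$, we may assume that $A$
and $B$ are normal. If $A$ has the form $x$ or $x\ast A'$, then $A\cdot B$ is normal.
Otherwise $A=C\cdot D$ with $C$ of one of those two forms. Then
$A\cdot B=C\cdot(D\cdot B)$, and we expand $D\cdot B$ in normal trees.

For a tree $A\ast B$, we use a second induction on the number of leaves of $A$. If
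$A=x$, expand $B$. Otherwise one of the identities
\[
(C\ast D)\ast B=C\ast(D\ast B),\qquad
(C\cdot D)\ast B=C\ast(D\cdot B)+C\cdot(D\ast B)-(C\ast D)\cdot B
\]
applies. Each term on the right either is a $\cdot$-product, which we have treated, or
has a smaller left factor.
\end{proof}

\subsection{Words and highest terms}

Let $\mathcal N$ be the set of normal trees with $n$ leaves and $\ell$ vertices of
sign~$-$.

\begin{lemma}\label{lem.count}
The words $w(T)$, $T\in\mathcal N$, are distinct, and $|\mathcal N|=m$.
\end{lemma}

\begin{proof}
Regard the letters $1,2,3,4$ as operations with $0,1,1,2$ arguments.
By~\eqref{eq.normal}, $w$ is a bijection from normal trees to well-formed expressions in
Polish notation. The length of $w(T)$ is the number of leaves, and in the
encoding~\eqref{eq.IJ} the number of $-$ vertices is $|J|$.

A well-formed expression has one more $1$ than it has $4$'s, that is, $|I|=|J|+1$.
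Conversely, the cycle lemma~\cite{DM}, \cite[Sec.~5.3]{St} says that a word of length
$n$ with this property has $n$ distinct cyclic rotations, exactly one of which is well
formed. There are $\binom{n}{\ell+1}\binom{n}{\ell}$ words with $|I|=\ell+1$ and
$|J|=\ell$, and we divide by $n$.
\end{proof}

Order words of equal length lexicographically from the left, with $1<2<3<4$.

\begin{lemma}\label{lem.high}
Let $T$ be a normal tree whose colors are typical at $\eps=0$. Then
\[
F(T)v_1=u\,v_{w(T)}+(\text{multiples of $v_w$ with $w<w(T)$}),
\]
where $u$ is a unit of $R'$.
\end{lemma}

\begin{proof}
This is clear for $T=x$. In the other cases, \eqref{eq.gamma} gives
\begin{align*}
F(x\cdot A)v_1&=v_2\otimes F(A)v_1+\dotsb,\\
F(x\ast A)v_1&=u'\,v_3\otimes F(A)v_1+\dotsb,\\
F((x\ast A)\cdot B)v_1&=F(x\ast A)v_2\otimes F(B)v_1+q^bF(x\ast A)v_1\otimes F(B)v_2\\
&=u''\,v_4\otimes F(A)v_1\otimes F(B)v_1+\dotsb.
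\end{align*}
Here $u'$ and $u''$ are units of $R'$, and the dots stand for words with a smaller first
letter. The claim follows by induction and comparison with~\eqref{eq.normal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}\label{sub.proof}

Assume first that $a_1,\dotsc,a_n$ are positive integers. By~\eqref{eq.treecolor}, every
$T\in\mathcal N$ is then typically colored. By Lemmas~\ref{lem.count}
and~\ref{lem.high}, the $m$ tensors $F(T)$ are linearly independent over $k$.
Proposition~\ref{prop.bound} shows that they form a basis of the invariant space. In
particular, the trees $T\in\mathcal N$ are independent over $R$, and all three parts of
the theorem follow once we show that they span the skein module.

By Lemma~\ref{lem.mono}, it is enough to expand a monotone web $\alpha$. For each edge,
count the ascending paths from the bottom of the box to the top that pass through it,
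and add this multiple of $\eps$ to its color. The counts are additive at every vertex.
They are positive, because every vertex has an edge above it and an edge below it. So we
obtain a web $\alpha(\eps)$ with positive colors. By Lemmas~\ref{lem.merge}
and~\ref{lem.normal},
\begin{equation}\label{eq.expand}
\alpha(\eps)=\sum_{T\in\mathcal N}c_T\,T(\eps)\quad\text{in }\Sk_\eps,\qquad c_T\in R_\eps,
\end{equation}
where $T(\eps)$ is $T$ with the boundary colors of $\alpha(\eps)$.

Apply $F$ to~\eqref{eq.expand}, evaluate at $v_1$, and compare the coefficients of
$v_{w(T)}$ for $T\in\mathcal N$. This is a square linear system for the $c_T$. Its matrix
and its constant terms have entries in $R'$ by~\eqref{eq.entries}. The matrix is
triangular with units of $R'$ on the diagonal, by Lemma~\ref{lem.high}. Hence every $c_T$
lies in $R'$. The perturbation relation now lets us set $\eps=0$ in~\eqref{eq.expand},
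which puts $\alpha$ in the $R$-span of $\mathcal N$. This includes the case $m=0$, where
the sum is empty and $\alpha=0$.

Now let the colors be arbitrary, and move all $n+1$ boundary points to the top of the
box. Choose a large integer $N$. For $j=n,n-1,\dotsc,1$ in turn, attach the rung
$h_{e_j}$ to the strands $j-1$ and $j$, where
\[
e_j=(n-j+1)N-(a_j+\dotsb+a_n).
\]
Step $j$ changes the color of strand $j$ to $N$, and that of strand $j-1$ to
$a_{j-1}-e_j$. These colors and $\pm e_j$ are typical for large $N$. By
Lemma~\ref{lem.rung}, the composite is an invertible morphism
\[
L:(a_0,a_1,\dotsc,a_n)\to(a_0-e_1,N,\dotsc,N),
\]
whose inverse consists of the rungs $h_{-e_j}$ in the opposite order. Composition with
$L$ and with $F(L)$ identifies the skein modules and the invariant spaces of the two
lists, compatibly with $F$. The two lists have the same sum, hence the same $\ell$ and
$m$, and the theorem holds for the second one. So it holds for the first, with bases
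$\{L^{-1}T\}_{T\in\mathcal N}$ and $\{F(L^{-1}T)\}_{T\in\mathcal N}$.\qed

\begin{remark}
Two details of the proof matter for the full statement. First, it is not enough for the
$c_T$ to be finite at $\eps=0$: the ratio $\CC{\eps}/\CC{2\eps}$ has the value
$1/2\notin R$. The triangular system excludes such coefficients. Second, $L$ changes
$a_0$ along with the other colors. For $(a_0,a_1,a_2)=(1,1,-3)$, no pair with sum
$a_1+a_2=-2$ is generic in the sense of~\cite[Sec.~2.4]{GY}, so a generic list cannot be
reached while $a_0$ is kept fixed.
\end{remark}

\end{document}
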